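\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{\Large\sc Optimal estimation of the fractal dimension of a level set from a binary image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\small\begin{minipage}{12.5cm}
A fractional Brownian field with Hurst exponent $H$ is sampled on the grid of step $1/n$ of $[0,1]^d$, and one only records which values lie below a threshold. The threshold is a prescribed level or a sample quantile. We estimate $H$, hence the dimension $d-H$ of the level set, from the numbers of discordant pairs of pixels at dilated lags. The error is asymptotically Gaussian with variance $\varsigma^2(H)/N$, where $N$ is the number of discordant neighbours. We prove that $n^{-(d-H)/2}$ is the minimax rate for all $0<H<1$, for the level zero in every dimension and for every sample quantile when $d\geq2$. The main tools are a Bahadur representation, conditional on the coarse scales of the field, and an integration by parts localized near the level set.
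\end{minipage}}
\end{center}

{\renewcommand{\thefootnote}{}\footnotetext{{\it AMS subject classifications:} Primary 62M40, 60G22; secondary 62G30, 62C20.\\ {\it Key words and phrases:} fractional Brownian field, level crossings, binary image, Bahadur representation, minimax rate, local time.}}

\section{Introduction}

The fractional Brownian field $(B(t))_{t\in\RR^d}$ is the centered Gaussian field with $B(0)=0$ and $\E(B(s)-B(t))^2=|s-t|^{2H}$, where $0<H<1$. It is the usual model of a rough relief. Its level sets, the coastlines of Mandelbrot (1975), have Hausdorff dimension $d-H$, see Xiao (1997). When the values of the field are observed on a grid of step $1/n$, the estimation of $H$ is well understood. For $d=1$, discrete variations give the rate $n^{-1/2}$ (Istas and Lang, 1997; Kent and Wood, 1997), and additive noise lowers the minimax rate to $n^{-1/(4H+2)}$ (Gloter and Hoffmann, 2007; Szymanski, 2022). Gneiting, \v{S}ev\v{c}\'{\i}kov\'a and Percival (2012) survey the methods.

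For a map or a segmented micrograph, the values are not available. One only knows which pixels lie below a threshold. This threshold is often chosen to give a prescribed proportion of black pixels, so that it is a sample quantile. The dimension of the boundary is then estimated by counting boundary pixels at several resolutions. How accurately can this dimension be estimated?

The closest results concern $d=1$. Hall and Wood (1993) analysed box counting for the graph of a Gaussian process, and Feuerverger, Hall and Wood (1994) estimated the fractal index by counting level crossings. Normalized crossing counts converge to the local time (Aza\"{\i}s, 1990; Podolskij and Rosenbaum, 2018). Their fluctuations, of order $n^{-1/4}$, were found by Jacod (1998) for diffusions. For the fractional Brownian motion, Jaramillo, Nourdin and Peccati (2021) and Jaramillo, Nourdin, Nualart and Peccati (2023) obtained second order results for functionals of the position, and showed that derivatives of the local time dominate when $H$ is small. To our knowledge, the best possible rate for estimating $H$ from binary data has remained unknown, even for $d=1$.

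We determine this rate. It is $n^{-(d-H)/2}$, the inverse square root of the number of boundary pixels, and it is attained by an estimator with a Gaussian self-normalized limit. Our use of dilations resembles the method of Coeurjolly (2008), and our treatment of a quantile threshold follows it. He reads $H$ from the empirical distribution of the increments at several dilations. He separates the few slowly decaying terms in the Gaussian expansion of an indicator from a weakly dependent remainder, and he passes from counts to sample quantiles through a representation in the manner of Bahadur (1966). In our problem only a vanishing and random fraction of the pixels carries information, so that the Breuer--Major theory does not apply, even in its recent forms (Mansanarez, Poly and Zheng, 2026; Milesis and Zheng, 2026). We therefore work conditionally on the coarse scales of the field. The slowly decaying terms turn out to be powers of the dilation, and we remove them by Richardson extrapolation. The matching lower bound comes from a Malliavin representation of the score, a device used by Gobet (2001) for diffusions, combined with a Whitney-type extension from the level set.

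Section~\ref{s:not} describes the model and a decomposition of the field into scales. The estimator is defined in Section~\ref{s:est}. Section~\ref{s:main} states the Bahadur representation, the convergence results and the minimax theorem. All proofs are gathered in Section~\ref{s:proofs}.

\section{Notations and background on scale decompositions}\label{s:not}

We write $\phi_s$ for the density of $\mathcal N(0,s^2)$, $\phi=\phi_1$, and $\Phi$ for the standard Gaussian distribution function. Put $\Gamma_n=\{0,\dots,n\}^d$ and fix $\theta\in(0,1/2)$, as small as we wish. Constants $c,C$ and the symbols $O,o$ are uniform in $H\in[\theta,1-\theta]$. The data are
$$\one\{X(k/n)\leq u_n\},\qquad k\in\Gamma_n .$$

\noindent{\bf Assumption $\bm{A_1}$:} $X=\sigma B+T$, where $\sigma>0$ and the deterministic trend $T\in C^\infty([0,1]^d)$ are fixed and unknown. The exponent $H=H_n\in[\theta,1-\theta]$ may depend on $n$, and $H_n\to H_\infty$.

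\smallskip
\noindent{\bf Assumption $\bm{A_2}$:} either (a) $u_n=u$ is a constant, or (b) $u_n$ is the $\lceil p|\Gamma_n|\rceil$-th smallest of the values $X(k/n)$, for some $0<p<1$.

\smallskip
We use a standard finite range decomposition. Let $\psi\neq0$ be a smooth radial function supported in the ball of radius $1/2$, and let $W$ be a white noise on $\RR^d\times(0,\infty)$. For $\rho>0$, define
\begin{align*}
U_\rho(t)&=c_H\int_{s\leq\rho}s^{H-\frac{d+1}2}\,\psi\Big(\frac{t-x}s\Big)W(dx,ds),\\
V_\rho(t)&=c_H\int_{s>\rho}s^{H-\frac{d+1}2}\Big\{\psi\Big(\frac{t-x}s\Big)-\psi\Big(\frac{-x}s\Big)\Big\}W(dx,ds).
\end{align*}
By isotropy and scaling, $c_H$ can be chosen so that $B=U_\rho-U_\rho(0)+V_\rho$ is a fractional Brownian field. The fields $U_\rho$ and $V_\rho$ are independent, and $U_\rho$ has covariance $c_H^2\int_0^\rho s^{2H-1}(\psi*\psi)(t/s)\,ds$. The following facts are read from these formulas.
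\begin{itemize}
\item[(U1)] $U_\rho$ is stationary with variance $\tau_\rho^2=\tau_1^2\rho^{2H}$. Its restrictions to sets at distance at least $\rho$ are independent.
\item[(U2)] For a unit vector $e$ and $x\geq0$, $\E(U_\rho(x\rho e)-U_\rho(0))^2=\rho^{2H}(x^{2H}-x^2g_H(x))$. Here $g_H$ is smooth, and it and its derivatives are bounded.
\item[(U3)] For a multi-index $\nu\neq0$, $\partial^\nu V_\rho$ is distributed as $\rho^{H-|\nu|}(\partial^\nu V_1)(\cdot/\rho)$, and $\partial^\nu V_1$ is a smooth stationary Gaussian field.
\end{itemize}

It is convenient to work in pixel units. Put $Y(t)=n^HX(t/n)/\sigma$ and $\wh y=n^Hu_n/\sigma$. By self-similarity we may write $Y=B+T_n$ on $[0,n]^d$, with $T_n=n^HT(\cdot/n)/\sigma$. We fix two mesoscopic scales,
\begin{equation}\label{scales}
R=n^{\theta/(40d)},\qquad r=R^{\theta/(d+8)},
\end{equation}
and we set $\tau=\tau_R$ and $V=V_R-U_R(0)+T_n$. Thus $Y=U_R+V$. The count of pixels below $y$, its smoothed version and the corresponding density are
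$$G(y)=\sum_{k\in\Gamma_n}\one\{Y(k)\leq y\},\quad \overline G(y)=\sum_{k\in\Gamma_n}\Phi\Big(\frac{y-V(k)}\tau\Big),\quad \Lambda(y)=\sum_{k\in\Gamma_n}\phi_\tau(V(k)-y).$$
Under $\bm{A_2}$(a) we put $y_0=\wh y$. Under $\bm{A_2}$(b), $y_0$ is the solution of $\overline G(y_0)=p|\Gamma_n|$. In both cases $y_0$ depends only on $V$.

\section{A new estimator of $H$}\label{s:est}

\noindent{\bf Assumption $\bm{A_3}$:} $K$ is an integer with $K\geq40\,d(d+1)(d+8)\,\theta^{-3}$.

\smallskip
Put $M=K(K+1)/2$, $m=2^M$ and $\Gamma_n'=\{0,\dots,n-m\}^d$. For a function $v$ and $0\leq i\leq M$, let
$$I_{k,i}(v,y)=\sum_{e}\one\big\{v(k)\wedge v(k+2^ie)\leq y<v(k)\vee v(k+2^ie)\big\},$$
where $e$ runs over the canonical basis of $\RR^d$. Let $N_i(y)=\sum_{k\in\Gamma_n'}I_{k,i}(Y,y)$. The number $N_i=N_i(\wh y)$ of discordant pairs at lag $2^i$ is observed. We write $N=N_0$.

To first order $N_i\approx2^{iH}N$, which suggests the pilot estimator $\log_2(N_1/N)$. Lemma~\ref{l:cancel} shows that the corrections to $2^{-iH}N_i$ are random multiples of $2^{i(aH+b(1-H))}$, for integers $a,b\geq0$. To cancel them, define weights $w_i(h)$, for $0<h<1$, by
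\begin{equation}\label{weights}
w_h(z)=\sum_{i=0}^Mw_i(h)z^i=(z-1)\prod_{1\leq a+b<K}\frac{z-2^{ah+b(1-h)}}{1-2^{ah+b(1-h)}} .
\end{equation}
Note that $w_h(1)=0$ and $w_h'(1)=1$. Put
$$\Psi(h)=\sum_{i=0}^Mw_i(h)\,2^{-ih}N_i .$$
The estimator $\wh H$ is the zero of $\Psi$ in $[\theta/2,1-\theta/2]$ closest to $\log_2(N_1/N)$. In case of a tie we take the smaller zero, and we put $\wh H=1/2$ if the definition is void.

For the analysis, let
$$f_k(v,y)=\sum_{i=0}^Mw_i(H)2^{-iH}I_{k,i}(v,y),\qquad S(y)=\sum_{k\in\Gamma_n'}f_k(Y,y),$$
so that $\Psi(H)=S(\wh y)$. With $c_0=d\sqrt{2/\pi}$, define
\begin{equation}\label{var}
\gamma_j=\E\int_\RR f_0(B,y)f_j(B,y)\,dy,\qquad\gamma(H)=\sum_{j\in\ZZ^d}\gamma_j,\qquad\varsigma^2(H)=\frac{\gamma(H)}{c_0(\log2)^2}.
\end{equation}
By Lemma~\ref{l:cancel}, the series converges and $\varsigma^2$ is continuous on $[\theta,1-\theta]$.

\begin{remark}
The estimator uses neither $\sigma$, nor $T$, nor the threshold. The value of $K$ in $\bm{A_3}$ is dictated by a crude argument which is uniform in the level. It is far too large for numerical work, and our claims are asymptotic only.
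\end{remark}

\section{Main results}\label{s:main}

\subsection{Bahadur representation of the threshold}

\begin{theorem}\label{t:bahadur}
Assume $\bm{A_1}$, $\bm{A_2}${\rm(b)} and $\bm{A_3}$. With probability tending to one, the inequality $N\geq n^{\theta/2}$ implies that $\Lambda(\wh y)=\Lambda(y_0)(1+o(1))$ and
\begin{align}
\wh y-y_0&=\frac{p|\Gamma_n|-G(y_0)}{\Lambda(y_0)}+O\big(R^{4d}\Lambda(y_0)^{-3/4}\big),\label{bah1}\\
S(\wh y)&=S(y_0)+O\big(R^{4d}\Lambda(y_0)^{1/4}\big).\label{bah2}
\end{align}
\end{theorem}

\begin{remark}
The exponent $3/4$ is the classical one. The role of the sample size is played by $\Lambda(y_0)$, which is of the order of $N$. The use of (\ref{bah2}) is to replace the sample quantile by a level determined by the coarse scales.
\end{remark}

\subsection{Convergence results for the estimator}

\begin{theorem}\label{t:clt}
Assume $\bm{A_1}$, $\bm{A_2}$ and $\bm{A_3}$. There exist standard Gaussian variables $Z_n$, on an extension of the probability space, such that
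$$\big\{\sqrt N(\wh H-H_n)-\varsigma(H_\infty)Z_n\big\}\,\one\{N\geq n^{\theta/2}\}\longrightarrow0\quad\mbox{in probability.}$$
In particular, if $\PP(N\geq n^{\theta/2})\to1$, then $\sqrt N(\wh H-H_n)\to\mathcal N(0,\varsigma^2(H_\infty))$ in distribution.
\end{theorem}

Some condition on $N$ is necessary, since a prescribed level may be missed and the image is then blank. This does not happen in the following two situations.

\smallskip
\noindent{\bf Assumption $\bm{A_4}$:} $T=0$, and either (a) $u_n=0$, or (b) $d\geq2$ and $u_n$ is the sample quantile of order $p$.

\begin{theorem}\label{t:order}
Assume $\bm{A_1}$, $\bm{A_3}$ and $\bm{A_4}$. Let $\ell$ be the local time on $[0,1]^d$ of the fractional Brownian field with exponent $H_\infty$. It is taken at the level $0$ in case {\rm(a)}, and at the $p$-quantile of the occupation measure in case {\rm(b)}. Then $\ell>0$ almost surely, and
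$$\Big(n^{H_n-d}N,\ n^{(d-H_n)/2}(\wh H-H_n)\Big)\longrightarrow\Big(c_0\ell,\ \frac{\varsigma(H_\infty)}{\sqrt{c_0\ell}}\,Z\Big)$$
in distribution, where $Z$ is a standard Gaussian variable independent of $\ell$.
\end{theorem}

\subsection{Minimax optimality}

Under $\bm{A_4}$ the law $P_H$ of the image does not depend on $\sigma$.

\begin{theorem}\label{t:minimax}
Assume $\bm{A_3}$ and $\bm{A_4}$.

$(i)$ We have $\displaystyle\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{H\in[\theta,1-\theta]}P_H\big(n^{(d-H)/2}|\wh H-H|>x\big)=0$.

$(ii)$ For $\theta\leq H<H'\leq1-\theta$,
\begin{equation}\label{tv}
\|P_H-P_{H'}\|_{TV}\leq C\,n^{(d-H)/2}(H'-H).
\end{equation}
Consequently, there exists $c>0$ with the following property. If $H,H_n'\in[\theta,1-\theta]$ and $|H_n'-H|=2cn^{-(d-H)/2}$, then every sequence of estimators $\wt H_n$ satisfies
$$\liminf_{n\to\infty}\ \max_{h\in\{H,H_n'\}}P_h\big(|\wt H_n-h|\geq c\,n^{-(d-H)/2}\big)\geq\tfrac14 .$$

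$(iii)$ $\varsigma^2(H)>0$ for all $H\in[\theta,1-\theta]$.
\end{theorem}

\begin{remark}
For $d=1$, the exponent $(1-H)/2$ exceeds the exponent $1/(4H+2)$ of the additive noise model exactly when $H<1/2$. For a rough path, keeping only the signs is thus less harmful than adding noise of fixed variance.
\end{remark}

\begin{remark}
We do not identify the optimal constant. For $d=1$ and a sample quantile, only Theorems~\ref{t:bahadur} and~\ref{t:clt} are claimed.
\end{remark}

\section{Proofs}\label{s:proofs}

The integer $n$ is taken large enough throughout. We use freely the standard moment and tail bounds for suprema of Gaussian fields.

\subsection{Sketch of the proof of Theorems~\ref{t:bahadur} and~\ref{t:clt}}

Given the scales larger than $R$, the statistic $S(y)$ is essentially a sum of bounded variables with range of dependence $2R$. Lemma~\ref{l:cancel} shows that its conditional mean is negligible at all levels simultaneously. Lemma~\ref{l:local} gives its conditional variance. A cumulant bound then yields both a central limit theorem and the uniform estimates needed for Bahadur's argument.

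We first deal with the pinning at the origin. The variable $U_R(0)$ depends only on the restriction of $W$ to $A=\{|x|\leq R/2,\ s\leq R\}$. Let $\cG$ be the $\sigma$-field generated by $W$ on $A\cup\{s>R\}$, so that $V$ is $\cG$-measurable. Define $\wt U_\rho$, for $\rho\leq R$, like $U_\rho$, after replacing $W$ on $A$ by an independent copy. Put $\wt Y=\wt U_R+V$. Then $\wt U_R$ is independent of $\cG$, and $\wt Y(t)=Y(t)$ for $|t|>R$. We shall also use
$$L(y)=\int_{[0,n]^d}\phi(Y(t)-y)\,dt,\qquad\Delta(y)=G(y)-\overline G(y).$$
A tilde indicates that $Y$ is replaced by $\wt Y$. This changes $N_i$, $S$, $L$ and $\Delta$ by $O(R^d)$, uniformly in $y$.

We write $\E_\cG$ for the conditional expectation. Let $\cA_n\in\cG$ be the event that, on $[0,n]^d$,
$$|V|\leq n\qquad\mbox{and}\qquad|\partial^\nu V|\leq R^{H-|\nu|}\log n\quad\mbox{for }1\leq|\nu|\leq K+1 .$$
By (U3), $\PP(\cA_n)\to1$.

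\subsection{Auxiliary Lemmas for the proof of Theorems~\ref{t:bahadur} and~\ref{t:clt}}

For a smooth function $v$, put $|v|_{\rho,k}=\max_{1\leq|\nu|\leq K+1}\rho^{|\nu|-H}\sup_{k+[0,m]^d}|\partial^\nu v|$.

\begin{lemma}\label{l:cancel}
$(i)$ For $\rho\geq1$ and $v$ smooth and deterministic,
$$\sup_y|\E f_k(U_\rho+v,y)|\leq C\rho^{-K\theta}(1+|v|_{\rho,k})^{K+1}.$$
$(ii)$ $|\gamma_j|\leq C(1+|j|)^{-K\theta}$, and $\gamma(\cdot)$ is continuous.
\end{lemma}

\begin{proof}
$(i)$ Since $f_k$ is bounded, we may assume that $\rho$ exceeds a large constant. Fix a direction $e$. Put $v_0(x)=\rho^{-H}(v(k+x\rho e)-y)$ and $v_1(x)=(v_0(x)-v_0(0))/x$. On $[0,m/\rho]$, $v_1$ and its first $K$ derivatives are bounded by $|v|_{\rho,k}$.

For the lag $2^i$, let $x=2^i/\rho$, $\alpha=x^H$ and $\beta=x^{1-H}$, so that $x=\alpha\beta$. Consider the values of $\rho^{-H}(U_\rho+v-y)$ at $k$ and $k+2^ie$. They have the same variance, so their difference and their half sum are independent. By (U2), the difference is $\alpha\zeta$, with
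$$\zeta\sim\mathcal N\big(\beta v_1(\alpha\beta),\,1-\beta^2g_H(\alpha\beta)\big).$$
The half sum has mean $v_0(0)+\alpha\beta v_1(\alpha\beta)/2$ and variance $s^2=\tau_1^2-\alpha^2(1-\beta^2g_H(\alpha\beta))/4$. Up to a null set, the pair is discordant if and only if the half sum is smaller than $\alpha|\zeta|/2$ in modulus. This has probability $\alpha F(\alpha,\beta)$, where
$$F(\alpha,\beta)=\E\Big[|\zeta|\int_{-1/2}^{1/2}\phi_s\big(v_0(0)+\tfrac12\alpha\beta v_1(\alpha\beta)+\alpha t\zeta\big)\,dt\Big].$$

Regard $F$ as a function of two free variables on $[0,(m/\rho)^H]\times[0,(m/\rho)^{1-H}]$. It does not depend on $i$. On this rectangle, $s^2$ and the variance of $\zeta$ are bounded above and below. Write the expectation as an integral against the density of $\zeta$ and differentiate under the integral sign. Since the derivatives of $\phi_s$ are bounded, the derivatives of $F$ of order at most $K$ are $O((1+|v|_{\rho,k})^{K+1})$, uniformly in $v_0(0)$. Taylor's formula at $(0,0)$ gives
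$$2^{-iH}\alpha F(\alpha,\beta)=\sum_{a+b<K}C_{a,b}\,2^{i(aH+b(1-H))}+O\big(\rho^{-K\theta}(1+|v|_{\rho,k})^{K+1}\big),$$
with coefficients $C_{a,b}$ that do not depend on $i$. Multiply by $w_i(H)$ and sum over $i$. All the main terms vanish by (\ref{weights}).

$(ii)$ Let $\rho=|j|-2m\geq1$. Since we integrate over the level, $B$ can be replaced by $U_\rho+V_\rho$ in (\ref{var}). Given $V_\rho$, the two factors are independent by (U1). Hence
$$|\gamma_j|\leq\E\Big[\sup_y\big|\E(f_0(U_\rho+V_\rho,y)\mid V_\rho)\big|\int|f_j(U_\rho+V_\rho,y)|\,dy\Big].$$
The integral is at most $C\sum_{i,e}|B(j+2^ie)-B(j)|$, and $|V_\rho|_{\rho,0}$ has bounded moments by (U3). So $(i)$ and the Cauchy--Schwarz inequality give the bound. Each $\gamma_j$ is a combination of expected lengths of intersections of two intervals with Gaussian endpoints, so it is continuous in $H$. Finally, $K\theta>d$.
\end{proof}

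By (\ref{scales}), $\tau\geq cr^{d+8}$ and $R^{H-1}\leq r^{-d-8}$. Distinguishing the cases $|x|\leq\tau\log n$ and $|x|>\tau\log n$, we obtain, uniformly in $x\in\RR$,
\begin{equation}\label{flat}
\phi_{\tau'}(x+z)=\phi_\tau(x)\big(1+O(r^{-d-3})\big)+O(n^{-4d})\qquad\mbox{if }|z|\leq r^4,\ |\tau'^2-\tau^2|\leq r^5 .
\end{equation}
The same distinction gives $|\Lambda'|\leq\Lambda+1$. On $\cA_n$ we have $|V(t)-V(k)|\leq r^{-d-6}$ whenever $|t-k|\leq3r$. Thus (\ref{flat}) has two consequences, uniformly in $y$. First,
\begin{equation}\label{slow}
\Lambda(y')=\Lambda(y)(1+o(1))+o(1)\qquad\mbox{if }|y-y'|\leq2 .
\end{equation}
Second, the pixels within a fixed distance of the boundary of $[0,n]^d$ contribute $O(\Lambda(y)/r)+o(1)$ to $\Lambda(y)$. Indeed, the weight of such a pixel is comparable to those of the next $\lfloor r\rfloor$ pixels on the inward normal.

\begin{lemma}\label{l:local}
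Let $t_0=0,t_1,\dots,t_q$, with $1\leq q\leq3$, be distinct points of $\ZZ^d$ such that $|t_i|\leq3r$ and $k+t_i\in\Gamma_n$. Let $F:\RR^{q+1}\to[-1,1]$ be measurable and vanish unless $\min z_i\leq0\leq\max z_i$. On $\cA_n$, uniformly in all these data and in $y$,
$$\E_\cG F\big((\wt Y(k+t_i)-y)_i\big)=\phi_\tau(V(k)-y)\Big\{\int\E F\big((x+B(t_i))_i\big)dx+O(r^{-d-2})\Big\}+O(n^{-3d}).$$
\end{lemma}

\begin{proof}
Let $J=(\wt U_R(k+t_i)-\wt U_R(k))_{i\geq1}$ and $\mu=(V(k+t_i)-V(k))_{i\geq1}$. Denote by $\Sigma_R$ and $\Sigma$ the covariance matrices of $J$ and of $(B(t_i))_{i\geq1}$. The values of $U_1$ at distinct lattice points are independent, so both matrices dominate $\tau_1^2\,\mathrm{Id}$. By (U3), $\Sigma-\Sigma_R=O(r^2R^{2H-2})$. Also $\mu=O(r^{-d-6})$. Therefore
\begin{equation}\label{tvloc}
\|\mathcal N(\mu,\Sigma_R)-\mathcal N(0,\Sigma)\|_{TV}=O(r^{-d-6}).
\end{equation}
By stationarity, the covariance of $\wt U_R(k)$ and $J_i$ is $-\Var(J_i)/2=O(r^2)$. So, given $J$, the variable $\wt U_R(k)$ is Gaussian with mean $\lambda\cdot J$ and variance $\tau'^2$, where $|\lambda|=O(r^2)$ and $\tau^2-\tau'^2=O(r^4)$. The conditional expectation to be computed is thus
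$$\E_\cG\int F(x,x+J_1+\mu_1,\dots,x+J_q+\mu_q)\,\phi_{\tau'}\big(x+y-V(k)-\lambda\cdot J\big)\,dx .$$
The event $|J|>r\log n$ contributes $O(n^{-3d})$. On its complement the integrand vanishes unless $|x|\leq|J+\mu|\leq2r\log n$, and then $|x-\lambda\cdot J|\leq r^4$. By (\ref{flat}) we can replace the density by $\phi_\tau(V(k)-y)$. As $\E_\cG\int|F|\,dx=O(r)$, the resulting error has the stated form.

There remains the expectation of $\Theta(J+\mu)$, where $\Theta(z)=\int F(x,x+z_1,\dots,x+z_q)dx$ satisfies $|\Theta(z)|\leq2|z|$. Truncation at $|z|=2r\log n$ and (\ref{tvloc}) show that it equals $\E\,\Theta((B(t_i))_{i\geq1})+O(r^{-d-4})$.
\end{proof}

\begin{corollary}\label{c:mom}
On $\cA_n$, uniformly in $y$,
\begin{gather*}
\E_\cG\wt N_i(y)=c_02^{iH}\Lambda(y)(1+o(1))+o(1),\qquad\E_\cG\wt L(y)=\Lambda(y)(1+o(1))+o(1),\\
\E_\cG\wt S(y)=o(1),\qquad\E_\cG\wt S(y)^2=\Lambda(y)\big(\gamma(H)+o(1)\big)+o(1).
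\end{gather*}
\end{corollary}

\begin{proof}
The first relation follows from Lemma~\ref{l:local}, since $\E|B(2^ie)|=2^{iH}\sqrt{2/\pi}$. The second follows from (\ref{flat}) with $\tau'^2=\tau^2+1$.

Write $\wt Y=\wt U_r+v$, where $v=\wt U_R-\wt U_r+V$ is independent of $\wt U_r$. On $\cA_n$, the conditional moments of $|v|_{r,k}$ are bounded. By $\bm{A_3}$, $r^{-K\theta}\leq n^{-d-1}$. Abbreviate $f_k=f_k(\wt Y,y)$, condition on $v$ and $\cG$, and apply Lemma~\ref{l:cancel}$(i)$ with $\rho=r$. This gives
$$\E_\cG f_k=O(n^{-d-1}),\qquad\E_\cG f_kf_{k+j}=O(n^{-2d-2})\quad\mbox{if }|j|\geq r+2m,$$
where the second bound also uses (U1). These terms sum to $o(1)$. For $|j|<r+2m$, $f_kf_{k+j}$ is a finite combination of functions to which Lemma~\ref{l:local} applies. Hence
$$\E_\cG\wt S(y)^2=\sum_{k\in\Gamma_n'}\phi_\tau(V(k)-y)\Big\{\sum_{|j|<r+2m,\ k+j\in\Gamma_n'}\gamma_j+O(r^{-2})\Big\}+o(1).$$
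For each fixed $j$, the pixels with $k+j\notin\Gamma_n'$ lie in a boundary layer of fixed width. We conclude by Lemma~\ref{l:cancel}$(ii)$ and dominated convergence.
\end{proof}

The next bound is the usual one for dependency graphs, see Janson (1988).

\begin{lemma}\label{l:cum}
Let $(\xi_k)$ be a finite family indexed by a subset of $\ZZ^d$, with $|\xi_k|\leq C$. Assume that subfamilies at distance larger than $2R$ are independent, and put $\mu=\sum\E|\xi_k|$. Then the $j$-th cumulant of $\sum\xi_k$ is at most $C_jR^{d(j-1)}\mu$ in modulus, and for every $q\geq1$,
$$\PP\Big(\big|\textstyle\sum(\xi_k-\E\xi_k)\big|>R^{2d}(1+\mu)^{1/2}\Big)\leq C_qR^{-2qd}.$$
\end{lemma}

\begin{proof}
The joint cumulant of $\xi_{k_1},\dots,\xi_{k_j}$ vanishes unless all indices are within $2jR$ of $k_1$. It is a sum of products of moments, so it is at most $C_j\E|\xi_{k_1}|$. This proves the first claim. The central moment of order $2q$ is a sum of products of at most $q$ cumulants, hence at most $C_qR^{2qd}(1+\mu)^q$. Markov's inequality ends the proof.
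\end{proof}

\begin{lemma}\label{l:unif}
With probability tending to one, for all $y,y'\in[-n^2,n^2]$ with $|y-y'|\leq1$,
\begin{align}
|N_i(y)-c_02^{iH}\Lambda(y)|+|L(y)-\Lambda(y)|&\leq o(1)\Lambda(y)+R^{5d},\label{u1}\\
|\Delta(y)|&\leq CR^{3d}(1+\Lambda(y))^{1/2},\label{u2}\\
|S(y)-S(y')|+|\Delta(y)-\Delta(y')|&\leq CR^{2d}\big(1+|y-y'|\Lambda(y)\big)^{1/2}.\label{u3}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $\wt Y$, conditionally on $\cG$ and on $\cA_n$. Take first $y,y'$ in the grid $n^{-3d}\ZZ$, with $|y-y'|\leq2$. We apply Lemma~\ref{l:cum} to each sum.

For $\wt N_i(y)$, and for $\wt L(y)$ split into unit cells, $\mu\leq C(1+\Lambda(y))$ by Corollary~\ref{c:mom}. For $\wt\Delta(y)$, take $\xi_k=\one\{\wt Y(k)\leq y\}-\one\{V(k)\leq y\}$. Then
$$\E_\cG|\xi_k|=\Phi(-|V(k)-y|/\tau)\leq C\tau\phi_\tau(V(k)-y),$$
so that $\mu\leq CR\Lambda(y)$. For the differences in (\ref{u3}), the $k$-th term vanishes unless one of boundedly many values of $\wt Y$ lies between $y$ and $y'$. So $\mu\leq C|\overline G(y)-\overline G(y')|\leq C(1+|y-y'|\Lambda(y))$ by (\ref{slow}).

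There are polynomially many pairs $(y,y')$, and $R$ is a power of $n$. A union bound with $q$ large, together with the means in Corollary~\ref{c:mom}, proves the three inequalities on the grid.

The conditional variance of $\wt Y(k)-\wt Y(k')$ is at least $2\tau_1^2$ for $k\neq k'$. So, with probability $1-O(n^{-d})$, the values $\wt Y(k)$ are more than $n^{-3d}$ apart. Moving $y$ to the nearest grid point then changes $\wt N_i$, $\wt S$, $\wt L$ and $\wt\Delta$ by $O(1)$. With (\ref{slow}), this extends the bounds to all levels.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bahadur}}

With probability tending to one, $\wh y$ and $y_0$ belong to $[-n^2,n^2]$. We work on this event, on $\cA_n$ and on the event of Lemma~\ref{l:unif}. Suppose that $N\geq n^{\theta/2}=R^{20d}$, and put $\Lambda=\Lambda(\wh y)$. By (\ref{u1}), $\Lambda\geq cR^{20d}$.

Since $G(\wh y)=p|\Gamma_n|+O(1)$, (\ref{u2}) gives $|\overline G(\wh y)-\overline G(y_0)|\leq CR^{3d}\Lambda^{1/2}=o(\Lambda)$. The function $\overline G$ is increasing, and by (\ref{slow}) its derivative is at least $\Lambda/2$ on $[\wh y-1,\wh y+1]$. Therefore
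$$|\wh y-y_0|\leq CR^{3d}\Lambda^{-1/2}=o(1),$$
and $\Lambda(y_0)=\Lambda(1+o(1))$. Inserting this bound in (\ref{u3}), we obtain
$$|S(\wh y)-S(y_0)|+|\Delta(\wh y)-\Delta(y_0)|\leq CR^{4d}\Lambda^{1/4},$$
which contains (\ref{bah2}). By Taylor's formula, $\overline G(\wh y)-\overline G(y_0)=\Lambda(y_0)(\wh y-y_0)+O(R^{6d})$. Hence
$$p|\Gamma_n|-G(y_0)=\Lambda(y_0)(\wh y-y_0)+O(R^{4d}\Lambda^{1/4}),$$
which is (\ref{bah1}).\qed

\subsection{Proof of Theorem~\ref{t:clt}}

Put $\Lambda_0=\Lambda(y_0)$ and consider the event $\cA_n\cap\{\Lambda_0\geq n^{\theta/2}/(2c_0)\}$, which belongs to $\cG$. On this event, Corollary~\ref{c:mom} shows that $\wt S(y_0)/\sqrt{\Lambda_0}$ has conditional mean $o(1)$ and conditional variance $\gamma(H_\infty)+o(1)$. By Lemma~\ref{l:cum}, its conditional cumulant of order $j\geq3$ is $O(R^{d(j-1)}\Lambda_0^{1-j/2})=o(1)$.

These bounds are uniform on the event. By the method of moments, the Wasserstein distance of order two between the conditional law and $\mathcal N(0,\gamma(H_\infty))$ tends uniformly to zero. The conditional quantile transform, with an auxiliary uniform variable to break ties, provides a standard Gaussian variable $Z_n$, independent of $\cG$, such that
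$$\wt S(y_0)/\sqrt{\Lambda_0}-\sqrt{\gamma(H_\infty)}\,Z_n\to0\quad\mbox{in probability on this event.}$$

From now on we work on $\{N\geq n^{\theta/2}\}$. By (\ref{u1}) and Theorem~\ref{t:bahadur}, outside a set of vanishing probability,
\begin{equation}\label{lln}
N_i=c_02^{iH}\Lambda_0(1+o(1)),\qquad S(\wh y)=\wt S(y_0)+o(\sqrt{\Lambda_0}).
\end{equation}
Under $\bm{A_2}$(a) only (\ref{u1}) is needed, since $\wh y=y_0$. In particular, the preceding event occurs.

By (\ref{lln}), $\log_2(N_1/N)\to H_\infty$, and $\Psi(h)/N\to w_h(2^{H_\infty-h})$ in $C^1([\theta/2,1-\theta/2])$. The limit vanishes at $h=H_\infty$, where its derivative is $-\log2$. So $\Psi$ has exactly one zero in a fixed neighbourhood of $H_\infty$. This zero tends to $H_\infty$, and it is therefore $\wh H$. The mean value theorem gives
$$\sqrt N(\wh H-H_n)=\frac{S(\wh y)}{\sqrt N\,(\log2+o(1))},$$
and the result follows from (\ref{lln}) and (\ref{var}).\qed

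\subsection{Auxiliary Lemmas for the proof of Theorem~\ref{t:order}}

We return to the unit cube and put $A^H_\varepsilon(u)=\int_{[0,1]^d}\phi_\varepsilon(B^H(t)-u)\,dt$. The fields $B^H$ are built from the same noise $W$. Then $B^{H_n}\to B^{H_\infty}$ in $L^2$ at each point, and uniformly on the cube in probability by Kolmogorov's criterion. Let $\varepsilon_n\to0$.

\begin{lemma}\label{l:zero}
For $d\geq1$, $A^{H_n}_{\varepsilon_n}(0)$ converges in probability to the local time of $B^{H_\infty}$ at zero, which is almost surely positive.
\end{lemma}

\begin{proof}
Let $\Sigma_{s,t}$ be the covariance matrix of $(B(s),B(t))$. By (U1) with $\rho=|s|\wedge|s-t|$, we have $\Var(B(s)\mid B(t))\geq\tau_\rho^2$. So $\det\Sigma_{s,t}\geq c|t|^{2H}(|s|\wedge|s-t|)^{2H}$. By dominated convergence,
$$\E A^H_\varepsilon(0)A^H_{\varepsilon'}(0)=\frac1{2\pi}\iint\det\big(\Sigma_{s,t}+\mathrm{diag}(\varepsilon^2,\varepsilon'^2)\big)^{-1/2}ds\,dt$$
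extends continuously to $(H,\varepsilon,\varepsilon')\in[\theta,1-\theta]\times[0,1]^2$. Hence $A^H_\varepsilon(0)$ converges in $L^2$ as $\varepsilon\to0$, uniformly in $H$. For fixed $\varepsilon$ it is continuous in $H$. This proves the convergence.

Let $E_j$ be the event that the local time at zero on $[0,2^{-j}]^d$ is positive. The map $B\mapsto2^HB(\cdot/2)$ preserves the law of $B$. It is mixing, because $2^{jH}\E B(s)B(2^{-j}t)\to0$. The preimage of $E_0$ under this map is $E_1\subset E_0$, so $E_0$ is invariant up to a null set. As the local time has positive mean, $\PP(E_0)=1$.
\end{proof}

\begin{lemma}\label{l:pos}
For $d\geq2$, the occupation measure of $B^H$ has a $\theta$-H\"older density $\ell^H$, and $\sup_u|A^{H_n}_{\varepsilon_n}(u)-\ell^{H_\infty}(u)|\to0$ in probability. Almost surely, $\ell^H$ is positive at every interior point of the range of $B^H$.
\end{lemma}

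\begin{proof}
The Fourier transform $\varphi^H$ of the occupation measure satisfies
$$\E|\varphi^H(a)|^2=\iint e^{-a^2|s-t|^{2H}/2}ds\,dt\leq C\min(1,|a|^{-d/H}).$$
Here $d/(2H)\geq1/(1-\theta)>1+\theta$. The first two claims follow by Fourier inversion and dominated convergence.

Fix $H$ and $\eta>0$. Call a level $y$ deep if each of the sets $\{B<y-\eta\}$ and $\{B>y+\eta\}$ contains a subcube of $[0,1]^d$ of side $\eta$. Every interior point of the range is deep for some $\eta$. So it suffices to prove that $\ell^H$ is almost surely positive at all deep levels. This property is not affected by adding a random constant to $B$, and we replace $B$ by $U_\varepsilon+V_\varepsilon$.

With probability tending to one as $\varepsilon\to0$, we have on the cube
$$|U_\varepsilon|\leq\eta/2,\qquad|V_\varepsilon|\leq1/\varepsilon,\qquad|\nabla V_\varepsilon|\leq\varepsilon^{H-1}\log(1/\varepsilon),$$
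and the H\"older constant of the local time is at most $1/\varepsilon$. Put $h=\varepsilon^{(d+2)/\theta}$ and $\varepsilon'=\varepsilon/\log(1/\varepsilon)$. Condition on $V_\varepsilon$, and take $y\in h\ZZ$ such that each of $\{V_\varepsilon<y\}$ and $\{V_\varepsilon>y\}$ contains a cube of side $\eta$.

The set $\{V_\varepsilon=y\}$ meets all the parallel segments that join corresponding points of these two cubes. It therefore contains $c_\eta\varepsilon^{1-d}$ points at mutual distance at least $2\varepsilon$. Around each of them choose a cube $\cQ\subset[0,1]^d$ of side $\varepsilon'$. On $\cQ$ we have $|V_\varepsilon-y|\leq\sqrt d\,\varepsilon^H$. The variables $\int_\cQ\phi_h(U_\varepsilon+V_\varepsilon-y)$ are conditionally independent, with mean at least $c\,\varepsilon'^d\varepsilon^{-H}$. Since $\Var(U_\varepsilon(s)\mid U_\varepsilon(t))\geq\tau_1^2|s-t|^{2H}$ on $\cQ$, their second moment is at most
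$$C\varepsilon^{-H}\iint_{\cQ^2}|s-t|^{-H}ds\,dt\leq C\varepsilon^{-H}\varepsilon'^{\,2d-H}.$$
By the Paley--Zygmund inequality, each of them exceeds $\varepsilon^d$ with probability at least $c/\log(1/\varepsilon)$. So $\int_{[0,1]^d}\phi_h(U_\varepsilon+V_\varepsilon-y)\geq\varepsilon^d$, except with probability $\exp(-c_\eta\varepsilon^{1-d}/\log(1/\varepsilon))$.

Since $d\geq2$, a union bound covers the polynomially many such levels $y$. Every deep level is within $h$ of one of them. The local time at every deep level is then at least $\varepsilon^d-Ch^\theta/\varepsilon=\varepsilon^d-C\varepsilon^{d+1}>0$. Letting $\varepsilon\to0$ ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:order}}

We may take $\sigma=1$. With $\varepsilon_n=n^{-H_n}$, we have $L(\wh y)=n^{d-H_n}A^{H_n}_{\varepsilon_n}(u_n)$. By (\ref{u1}), with probability tending to one,
$$n^{H_n-d}N=c_0A^{H_n}_{\varepsilon_n}(u_n)(1+o(1))+o(1).$$
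In case (a), Lemma~\ref{l:zero} gives $n^{H_n-d}N\to c_0\ell$, with $\ell>0$.

In case (b), the empirical measure of the values $B^{H_n}(k/n)$ converges in probability to the occupation measure of $B^{H_\infty}$. The latter has no atom and its support is the range of the field, an interval. So its $p$-quantile is unique, lies in the interior of the range, and is the limit of $u_n$. Lemma~\ref{l:pos} gives the same conclusion.

Since $d-H_n\geq\theta$, it follows that $\PP(N\geq n^{\theta/2})\to1$. By (\ref{lln}), $N$ is equivalent to the $\cG$-measurable variable $c_0\Lambda_0$, and $Z_n$ is independent of $\cG$. Theorem~\ref{t:clt} now gives the joint limit.\qed

\subsection{Auxiliary Lemma for the proof of Theorem~\ref{t:minimax}}

We work again in pixel units. For $x\in\RR^{\Gamma_n}$, let $\xi(x)=0$ in case (a), and let $\xi(x)$ be the sample quantile of $x$ in case (b). We write $\xi$ for its value at $(B(t))_{t\in\Gamma_n}$.

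\begin{lemma}\label{l:score}
Let $F_0:\RR^{\Gamma_n}\to[-1,1]$ be $C^1$ with bounded gradient, and such that $\partial_tF_0(z)=0$ whenever $|z_t|>1$. Put $F(x)=F_0((x_t-\xi(x))_t)$. Under $\bm{A_4}$,
$$\Big|\frac d{dH}\E F(B^H)\Big|\leq Cn^{(d-H)/2}.$$
\end{lemma}

\begin{proof}
{\it Step 1: preliminaries.} We use the spectral representation
$$B(t)=a_H\int(e^{i\omega\cdot t}-1)|\omega|^{-H-d/2}\,\wh W(d\omega).$$
The derivative $\dot B=\partial_HB$ exists in $L^2$, and
$\Var(\dot B(t)-\dot B(s))\leq C|t-s|^{2H}(1+|\log|t-s||)^2$.
Let $D$ and $\delta$ be the Malliavin derivative and the divergence. By Fourier inversion, each $g\in C_c^\infty(\RR^d)$ defines an element $g^\sharp$ of the underlying Hilbert space such that
\begin{equation}\label{cm}
\langle DB(t),g^\sharp\rangle=g(t)-g(0),\qquad\|g^\sharp\|^2=C_H\int|\wh g(\omega)|^2|\omega|^{2H+d}d\omega .
\end{equation}
For a finite sum $\Xi=\sum c_\alpha h_\alpha$, with $h_\alpha$ deterministic and $c_\alpha\in\mathbb D^{1,2}$, we have $\E\langle DF,\Xi\rangle=\E[F\delta(\Xi)]$ and
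\begin{equation}\label{skor}
\E\,\delta(\Xi)^2=\E\|\Xi\|^2+\sum_{\alpha,\beta}\E[D_\beta c_\alpha\,D_\alpha c_\beta]\leq\E\|\Xi\|^2+\sum_{\alpha,\beta}\E(D_\beta c_\alpha)^2,
\end{equation}
where $D_\beta=\langle D\,\cdot\,,h_\beta\rangle$; see Nualart (2006, Proposition 1.3.1).

\smallskip
{\it Step 2: a shift which reproduces $\dot B$ near the level set.} Choose $\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\ZZ^d}\eta(\cdot-k)=1$, and put $\eta_{j,k}=\eta(2^{-j}\cdot-k)$. Let $2^{J-1}<n\leq2^J$. For $0\leq j<J$ and $\alpha=(j,k,l)$, define
$$g_\alpha=\eta_{j,k}\,\eta_{j+1,l},\qquad a_\alpha=\dot B(2^jk)-\dot B(2^{j+1}l).$$
For $\alpha=(J,k)$, define $g_\alpha=\eta_{J,k}$ and $a_\alpha=\dot B(2^Jk)$. We keep only the indices for which $g_\alpha$ does not vanish identically on $[0,n]^d$. We also discard those with $g_\alpha(0)\neq0$, for which $a_\alpha=0$. Telescoping the interpolants $\sum_k\dot B(2^jk)\eta_{j,k}$ gives
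\begin{equation}\label{tele}
\dot B(t)=\sum_\alpha a_\alpha g_\alpha(t),\qquad t\in\Gamma_n .
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With $\cQ_\alpha=2^j(k+[-1,1]^d)$, put
$$\Omega_\alpha=2^{jH}+\max_{t\in\cQ_\alpha\cap\ZZ^d}|B(t)-B(2^jk)|,\qquad\chi_\alpha=\chi\Big(\frac{B(2^jk)-\xi}{\Omega_\alpha}\Big),\qquad\Xi=\sum_\alpha\chi_\alpha a_\alpha g_\alpha^\sharp .$$
If $t\in\Gamma_n$, $|B(t)-\xi|\leq1$ and $g_\alpha(t)\neq0$, then $\chi_\alpha=1$. For such $t$, (\ref{cm}) and (\ref{tele}) give $\langle DB(t),\Xi\rangle=\dot B(t)$. The function $F$ is Lipschitz and almost surely differentiable at $B$. Its gradient is supported by these pixels, which include the pixel achieving the quantile in case (b). Therefore
\begin{equation}\label{ibp}
\frac d{dH}\E F(B)=\E\sum_t\partial_tF(B)\dot B(t)=\E\langle DF(B),\Xi\rangle=\E[F(B)\delta(\Xi)] .
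\end{equation}

{\it Step 3: one scale.} Fix $j$. Write the corresponding part of $\Xi$ as $\Xi_j=\sum c_\alpha h_\alpha$, with $h_\alpha=2^{jH}g_\alpha^\sharp$ and $c_\alpha=(1+j)\chi_\alpha\bar a_\alpha$. Here $\bar a_\alpha=2^{-jH}a_\alpha/(1+j)$ is Gaussian with bounded variance.

The functions $g_\alpha(2^j\cdot)$ have bounded derivatives and supports of bounded size and overlap. Bounding the integral in (\ref{cm}) by the Sobolev norm of order $d+1$ gives $\|\sum x_\alpha h_\alpha\|^2\leq C\sum x_\alpha^2$. By duality, $\sum_\beta(D_\beta\bar a_\alpha)^2\leq C$.

Let $E_\alpha=\{|B(2^jk)-\xi|\leq2\Omega_\alpha\}$. Outside this event, $\chi_\alpha$ and its derivative vanish. Moreover, $\chi_\alpha$ is a function of $\xi$ and of the values of $B$ on $\cQ_\alpha$, with Lipschitz constant $C2^{-jH}$ for the supremum norm. Now $D_\beta B(t)=2^{jH}g_\beta(t)$, and $D_\beta\xi$ is either zero or the same expression at one pixel. So $D_\beta\chi_\alpha$ is bounded, and it is nonzero for boundedly many $\beta$. By (\ref{skor}),
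$$\E\,\delta(\Xi_j)^2\leq C(1+j)^2\,\E\sum_\alpha(1+\bar a_\alpha^2)\one_{E_\alpha}.$$
Put $\lambda=n/2^j>1/2$, and note that $|k|\leq C\lambda$ for all indices at this scale. We claim that
\begin{equation}\label{count}
\E\sum_\alpha(1+\bar a_\alpha^2)\one_{E_\alpha}\leq C\lambda^{d-H}.
\end{equation}
Granting this, $\|\delta(\Xi)\|_{L^2}\leq C\sum_j(1+j)(n/2^j)^{(d-H)/2}\leq Cn^{(d-H)/2}$, and (\ref{ibp}) proves the Lemma.

\smallskip
{\it Step 4: proof of (\ref{count}).} Put $b_\alpha=2^{-jH}B(2^jk)$ and $\omega_\alpha=2^{-jH}\Omega_\alpha\geq1$. By self-similarity and stationarity of the increments, $\omega_\alpha$ has bounded moments of all orders.

\noindent\underline{Case (a).} For $k\neq0$, the variable $Z=b_\alpha/|k|^H$ is standard Gaussian. Regress on $Z$ the variable $\bar a_\alpha$ and the increments $2^{-jH}(B(t)-B(2^jk))$, $t\in\cQ_\alpha$. The regression coefficients are bounded by the standard deviations, hence by a constant. So $|\bar a_\alpha|+\omega_\alpha\leq C|Z|+\omega^\perp$, where $\omega^\perp$ is independent of $Z$ and has bounded moments. For $|k|$ large, $E_\alpha\subset\{|Z|\leq4\omega^\perp|k|^{-H}\}$. Integrating first in $Z$, we get $\E(1+\bar a_\alpha^2)\one_{E_\alpha}\leq C(1+|k|)^{-H}$. Summing over $k$ gives (\ref{count}).

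\noindent\underline{Case (b).} The sum in (\ref{count}) is at most $C\sup_y\sum_\alpha(1+\bar a_\alpha^2)\phi((b_\alpha-y)/\omega_\alpha)$. By Fourier inversion, this is at most $C\int|\Upsilon(s)|\,ds$, where
$$\Upsilon(s)=\sum_\alpha(1+\bar a_\alpha^2)\,\omega_\alpha\,e^{-s^2\omega_\alpha^2/2}\,e^{isb_\alpha}.$$
Expand $\E|\Upsilon(s)|^2$ over pairs $(\alpha,\alpha')$. Each term is $O(e^{-s^2})$. If $|k-k'|\geq10\sqrt d$, take a bump $g$ at scale $2^j|k-k'|$, equal to $1$ on $\cQ_\alpha$ and to $0$ on $\cQ_{\alpha'}$. Then $\|g^\sharp\|\leq C(2^j|k-k'|)^{-H}$. Let $Z$ be the standard Gaussian variable associated with $g^\sharp/\|g^\sharp\|$, and regress all variables on $Z$.

By (\ref{cm}), $\omega_\alpha$ and $\omega_{\alpha'}$ are independent of $Z$, and the coefficient of $b_\alpha-b_{\alpha'}$ is at least $c|k-k'|^H$. The coefficients of $\bar a_\alpha$ and $\bar a_{\alpha'}$ are bounded. Integrating first in $Z$ a polynomial of degree four times a complex exponential, we bound the term by $Ce^{-s^2}\exp(-cs^2|k-k'|^{2H})$. Hence
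$$\E|\Upsilon(s)|^2\leq Ce^{-s^2}\lambda^d\min\big(\lambda^d,1+|s|^{-d/H}\big).$$
Take the square root and integrate separately over $|s|\leq\lambda^{-H}$ and $|s|>\lambda^{-H}$. Since $d/(2H)\geq1/(1-\theta)>1$, the result is at most $C(\lambda^{d-H}+\lambda^{d/2})\leq C\lambda^{d-H}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:minimax}}

$(i)$ If the claim failed, there would be sequences $n_j\to\infty$, $x_j\to\infty$ and $H_j\to H_\infty$ along which the probability stays bounded away from zero. This contradicts Theorem~\ref{t:order}.

$(ii)$ Take a function of the image with values in $[-1,1]$, and extend it multilinearly to $[0,1]^{\Gamma_n}$. Replace each $\one\{x_t\leq\xi(x)\}$ by $\pi((x_t-\xi(x))/\varepsilon)$, where $\pi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\varepsilon\leq1$ this gives a function to which Lemma~\ref{l:score} applies. Integrating from $H$ to $H'$ and letting $\varepsilon\to0$ proves (\ref{tv}).

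Since $n^{|H_n'-H|}\to1$, a small enough $c$ gives $\|P_H-P_{H_n'}\|_{TV}\leq1/2$ for large $n$. The two events $\{|\wt H_n-h|<cn^{-(d-H)/2}\}$, $h\in\{H,H_n'\}$, are disjoint. So the two error probabilities add up to at least $1/2$.

$(iii)$ If $\varsigma(H)=0$, Theorem~\ref{t:order} shows that the error of $\wh H$ is of smaller order than $n^{-(d-H)/2}$ in probability, both under $P_H$ and under $P_{H_n'}$. This contradicts $(ii)$.\qed

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aza\"{\i}s, J.-M. (1990). Conditions for convergence of number of crossings to the local time. {\it Probab. Math. Statist.} {\bf 11} 19--36.
\item Bahadur, R. R. (1966). A note on quantiles in large samples. {\it Ann. Math. Statist.} {\bf 37} 577--580.
\item Coeurjolly, J.-F. (2008). Hurst exponent estimation of locally self-similar Gaussian processes using sample quantiles. {\it Ann. Statist.} {\bf 36} 1404--1434. arXiv:math/0506290.
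\item Feuerverger, A., Hall, P. and Wood, A. T. A. (1994). Estimation of fractal index and fractal dimension of a Gaussian process by counting the number of level crossings. {\it J. Time Ser. Anal.} {\bf 15} 587--606.
\item Gloter, A. and Hoffmann, M. (2007). Estimation of the Hurst parameter from discrete noisy data. {\it Ann. Statist.} {\bf 35} 1947--1974.
\item Gneiting, T., \v{S}ev\v{c}\'{\i}kov\'a, H. and Percival, D. B. (2012). Estimators of fractal dimension: assessing the roughness of time series and spatial data. {\it Statist. Sci.} {\bf 27} 247--277.
\item Gobet, E. (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. {\it Bernoulli} {\bf 7} 899--912.
\item Hall, P. and Wood, A. (1993). On the performance of box-counting estimators of fractal dimension. {\it Biometrika} {\bf 80} 246--251.
\item Istas, J. and Lang, G. (1997). Quadratic variations and estimation of the local H\"older index of a Gaussian process. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 33} 407--436.
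\item Jacod, J. (1998). Rates of convergence to the local time of a diffusion. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 34} 505--544.
\item Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. {\it Ann. Probab.} {\bf 16} 305--312.
\item Jaramillo, A., Nourdin, I., Nualart, D. and Peccati, G. (2023). Limit theorems for additive functionals of the fractional Brownian motion. {\it Ann. Probab.} {\bf 51}.
\item Jaramillo, A., Nourdin, I. and Peccati, G. (2021). Approximation of fractional local times: zero energy and derivatives. {\it Ann. Appl. Probab.} {\bf 31}.
\item Kent, J. T. and Wood, A. T. A. (1997). Estimating the fractal dimension of a locally self-similar Gaussian process by using increments. {\it J. Roy. Statist. Soc. Ser. B} {\bf 59} 679--699.
\item Mandelbrot, B. B. (1975). Stochastic models for the Earth's relief, the shape and the fractal dimension of the coastlines, and the number-area rule for islands. {\it Proc. Natl. Acad. Sci. USA} {\bf 72} 3825--3828.
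\item Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.
\item Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.
\item Nualart, D. (2006). {\it The Malliavin Calculus and Related Topics}, 2nd ed. Springer, Berlin.
\item Podolskij, M. and Rosenbaum, M. (2018). Asymptotic behavior of local times related statistics for fractional Brownian motion. {\it J. Financial Econometrics} {\bf 16}.
\item Szymanski, G. (2022). Optimal estimation of the rough Hurst parameter in additive noise. arXiv:2205.13035.
\item Xiao, Y. (1997). H\"older conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields. {\it Probab. Theory Related Fields} {\bf 109} 129--157.
\end{list}

\end{document}
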